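\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\theoremstyle{plain}
	\newtheorem{thm}{Theorem}[section]
	\newtheorem*{cor}{Corollary}
	\newtheorem{lem}[thm]{Lemma}
	\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
	\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
	\newtheorem*{rem}{Remark}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\m{{\mathfrak m}}
\def\OO{{\mathcal O}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\DeclareMathOperator{\modality}{mod}

\begin{document}
\title{Coxeter--Dynkin Diagrams of Singularities \\
	and \\
	Universality for $\mu$-Homotopy Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
The Coxeter--Dynkin diagram of an isolated hypersurface singularity, and even
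its Fukaya--Seidel category, determines neither its $\mu$-homotopy class nor
its modality. Up to unirational fibres, every affine variety over $\Q$
parametrizes a union of $\mu$-homotopy classes of surface singularities that
share one diagram and one category.
\end{abstract}
%
\section*{Introduction}
K.~Saito's theory of regular weight systems \cite{S2} seeks to understand a
singularity, with its period map and flat structure \cite{S1}, through the root
system formed by its vanishing cycles. Takahashi \cite{T} identified Saito's
duality with the mirror duality of orbifoldized Poincar\'e polynomials. In the
later, homological form of this duality (see \cite{ET}), the dual singularity
enters only through its vanishing cycles, that is, through its Coxeter--Dynkin
diagram and its Fukaya--Seidel category.

This raises the inverse problem. The vanishing cycles do not change in a
$\mu$-constant deformation. Do they determine the singularity up to such a
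deformation?

For the simple and the simple elliptic singularities they determine much more.
By work of Looijenga, Deligne and Hertling--Roucairol \cite{HR}, the whole
unfolding is an atlas of distinguished bases. In general, weaker invariants are
known to be insufficient. This holds for the Seifert form \cite{DM}, and for
the link together with the monodromy zeta function
\cite{ALM}\cite{EO}\cite{EIOT}. As far as we know, the question was open for
the diagram itself. Formulas for the modality in terms of diagrams were
proposed by Il'yuta; see the survey \cite{E}.

We show that the answer is negative, and that the failure is universal. For any
affine variety $V$ over $\Q$ we construct surface singularities with a common
diagram and a common Fukaya--Seidel category whose $\mu$-homotopy classes
correspond to the connected components of $V$. Their modality is the local
dimension of $V$ plus a constant. Hence arbitrarily many classes share one
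diagram, and no formula computes the modality from the diagram.

The examples are superisolated in the sense of Luengo \cite{Lu}, and their
tangent cones are line arrangements built by the method of von Staudt and
Mn\"ev \cite{Mn} (compare \cite{Vk}). Serganova used matroids earlier to obtain
singular $\mu^*$-constant strata; see \cite{ALM}. The new step is to connect
different $\mu$-homotopy classes inside the deformation space of one regular
weight system, along a path on which a circle in the plane of values never
meets a critical value. The use of a common degeneration to compare two
components of a moduli space recalls the work of Manetti and Catanese on
surfaces of general type \cite{Ma}\cite{C}.

Section 1 recalls the invariants and proves that our class of singularities is
stable under $\mu$-homotopy. Section 2 attaches line arrangements to $V$.
Section 3 states and proves the theorem.
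%
\section{$\mu$-Homotopy Classes and Vanishing Cycles}
A {\it singularity} is a germ $f:(\C^3,0)\to(\C,0)$ with an isolated critical
point. We write $\mu(f)$ for its Milnor number and $\m$ for the maximal ideal
of $\C\{x,y,z\}$.
\begin{defn}[\cite{H}]
Fix $\mu$ and $N\ge\mu+1$, and identify a singularity of Milnor number $\mu$
with its $N$-jet. These jets form a locally closed algebraic subset $J_\mu$ of
$\m^2/\m^{N+1}$. Its connected components are the {\it $\mu$-homotopy classes}.
\end{defn}
By Gabrielov \cite{G}, the {\it modality} $\modality(f)$ is the dimension of
the $\mu$-constant stratum in a slice transverse to the right equivalence orbit
of $f$. The orbit has codimension $\mu-1$ in $\m^2/\m^{N+1}$, so
\begin{equation}\label{eq:mod}
\dim_f J_\mu=\modality(f)+\dim(\m^2/\m^{N+1})-\mu+1.
\end{equation}
\begin{thm}[\cite{FP}\cite{Va}]\label{th:const}
The multiplicity and the spectrum are constant on each $\mu$-homotopy class.
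\end{thm}
The spectrum determines the eigenvalues of the monodromy, and also the
geometric genus $p_g$ \cite{SM}. So these are constant on each class as well.
\begin{defn}
A {\it Lefschetz datum} consists of a compact sublevel set $B=\{\phi\le R\}$ of
a strictly plurisubharmonic function, a holomorphic function $G$ near $B$, and
a closed disc $\Delta\subset\C$, with the following properties. The fibres of
$G$ over $\Delta$ are smooth along $\partial B$ and transverse to it. The
critical points of $G$ in $B\cap G^{-1}(\Delta)$ are nondegenerate, and their
values are distinct and lie in the interior of $\Delta$.
\end{defn}
A distinguished system of paths in $\Delta$ gives an ordered collection of
Lagrangian vanishing spheres in a fibre over $\partial\Delta$. Let $\cD$ be the
set of their intersection matrices, for all choices of paths and orientations.
Its elements are the {\it Coxeter--Dynkin diagrams}. Let $\cF$ be the derived
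category of the directed $A_\infty$-category of these spheres. It does not
depend on the paths, and is the {\it Fukaya--Seidel category}. We use three
standard properties; see \cite{AGV}\cite{G} for $\cD$, and
\cite[\S\S7, 16, 18]{Se} and \cite{K} for $\cF$.
\begin{prop}\label{pr:std}
\begin{enumerate}
\item $\cD$ and $\cF$ are constant in a smooth family of Lefschetz data.
\item They do not change when $R$ or $\Delta$ is enlarged, provided the result
is a Lefschetz datum with the same critical points.
\item A Morsification of a singularity $f$ in a Milnor ball gives invariants
$\cD(f)$ and $\cF(f)$ that depend only on the $\mu$-homotopy class of $f$.
\end{enumerate}
\end{prop}
For $\cF$, property 2 is the maximum principle for holomorphic polygons. The
constancy on a class in property 3 follows from property 2, since a
Morsification of a nearby singularity with the same Milnor number is also one
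of $f$.

Write $f=f_d+f_{d+1}+\cdots$ with $f_j$ homogeneous of degree $j$ and
$f_d\ne0$. Let $C_f\subset\PP^2$ be the zero set of $f_d$.
\begin{defn}[\cite{Lu}]
$f$ is {\it superisolated} if $f_d$ is reduced and $f_{d+1}$ does not vanish at
any singular point of $C_f$.
\end{defn}
\begin{prop}\label{pr:sis}
Let $Z$ be a $\mu$-homotopy class that contains a superisolated singularity of
multiplicity $d\ge3$. Then every $f\in Z$ is superisolated of multiplicity $d$,
and the sum $\mu(C_f)$ of the Milnor numbers of $C_f$ equals $\mu-(d-1)^3$.
\end{prop}
\begin{proof}
Let $f$ be any singularity of multiplicity $d$. Let $\widetilde X$ be the
strict transform of $X=f^{-1}(0)$ in the blow-up of $\C^3$ at $0$, and let $E$
be the exceptional plane. In a chart, $\widetilde X$ is given by
\[
f_d(x,y,1)+zf_{d+1}(x,y,1)+\cdots=0.
\]
A multiple component of $f_d$ meets $\{f_{d+1}=0\}$. Hence $\widetilde X$ is
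smooth if and only if $f$ is superisolated.

By adjunction $\omega_{\widetilde X}=\OO_{\widetilde X}(-(d-2)E)$. This sheaf
is globally generated. Its space of sections is $\m^{d-2}\omega_X$, because
line bundles on $\PP^2$ have no first cohomology, and this subspace has
colength $\binom d3$ in $\omega_X$. Let $\pi:X'\to\widetilde X$ be a
resolution. Then $p_g$ is the colength of $H^0(X',\omega_{X'})$ in $\omega_X$.
So $p_g\ge\binom d3$, with equality if and only if
$\pi_*\omega_{X'}=\omega_{\widetilde X}$, that is, if and only if
$\widetilde X$ is normal and has only rational double points.

Assume equality and take $\pi$ minimal. Then $K_{X'}^2=-d(d-2)^2$. The
exceptional set of $X'\to X$ has Euler number $\chi(C_f)+\sigma$, where
$\sigma$ is the sum of the Milnor numbers of the singular points of
$\widetilde X$. Laufer's formula \cite{La} says that $1+\mu$ is the sum of
$12p_g$, $K_{X'}^2$ and this Euler number. Thus
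\begin{equation}\label{eq:laufer}
1+\mu=d^2(d-2)+\chi(C_f)+\sigma.
\end{equation}
The Lefschetz number of the $d$-th power of the monodromy is the Euler number
of $\{f_d=1\}$ \cite[Theorem 1.1]{DL}, which is $d(3-\chi(C_f))$.

By Theorem \ref{th:const}, the numbers $d$, $p_g$ and $\chi(C_f)$ are constant
on $Z$. One member of $Z$ has $p_g=\binom d3$ and $\sigma=0$. By
\eqref{eq:laufer} so has every member, and every member is superisolated. The
last assertion follows from \eqref{eq:laufer} and
$\chi(C_f)=3d-d^2+\mu(C_f)$.
\end{proof}
A {\it type} $\cT$ is a set of triples in $\{1,\dots,d\}$. A
{\it realization} of $\cT$ is a sequence of $d$ distinct points of the dual
plane whose collinear triples are exactly those of $\cT$. It is the same as a
numbered arrangement of $d$ lines in $\PP^2$. Let $\cS(\cT)$ be the set of
superisolated singularities $f$ such that $C_f$ is a union of $d$ lines which,
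suitably numbered, realize $\cT$.
\begin{prop}\label{pr:union}
All members of $\cS(\cT)$ have the same Milnor number, and $\cS(\cT)$ is a
union of $\mu$-homotopy classes.
\end{prop}
\begin{proof}
The type determines $\mu(C_f)$, hence $\mu(f)$. Let $Z$ be a class meeting
$\cS(\cT)$. By Proposition \ref{pr:sis}, the curves $C_f$, $f\in Z$, form a
family of reduced curves of degree $d$ with constant total Milnor number. In
such a family singular points do not split \cite{Le}, and their topological
types are constant \cite{LR}. So the Euler number of the normalization is
constant. It equals $2d$ exactly when the curve is a union of lines. Thus every
$C_f$ is an arrangement. Since its multiple points do not split, its type is
locally constant on $Z$.
\end{proof}
%
\section{Line Arrangements Attached to an Affine Variety}
Let $V\subset\C^m$ be a nonempty algebraic set defined over $\Q$. Choose
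finitely many nonzero homogeneous polynomials $P_k\in\Z[T_0,\dots,T_m]$ with
\[
V=\{v\in\C^m~|~P_k(1,v)=0\text{ for all }k\}.
\]
After multiplying by powers of $T_0$, we may assume that $\deg P_k\ge2$. This
assumption is essential in Section 3.

Let $r=(2,3,5,\dots)$ consist of the first $m+1$ primes. With variables
$X=(X_0,\dots,X_m)$, write
\[
P_k(X-r)=\sum_{j=1}^{\alpha_k}y_{kj}-\sum_{j=1}^{\beta_k}y'_{kj},
\]
where $y_{kj}$ and $y'_{kj}$ are monic monomials in $X$. Repetitions and the
monomial $1$ are allowed. Take further variables $s_k,t_k$ and put
\[
a_{kj}:=s_k+y_{k1}+\dots+y_{kj},\qquad
b_{kj}:=s_k+t_k+y'_{k1}+\dots+y'_{kj},
\]
starting from $j=0$. Then
\begin{equation}\label{eq:close}
a_{k\alpha_k}+t_k-b_{k\beta_k}=P_k(X-r).
\end{equation}
\begin{defn}
The {\it slopes} are $\infty$, $0$, the $t_k$, $a_{kj}$ and $b_{kj}$, and all
monic monomials in $X$ of degree at most $\max(1,\max_k\deg P_k)$, including
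$1$.
\end{defn}
At $X=r$ distinct monomials take distinct positive values. Hence the slopes are
pairwise distinct at $X=r$ for general $s_k,t_k$.

We work in the dual plane, viewed as an affine plane with a line $L$ at
infinity. A slope $a$ defines the point $\langle a\rangle=(1:a:0)$ of $L$, and
$\langle\infty\rangle=(0:1:0)$. Consider the following numbered sets of affine
points. The table gives the slopes of their sides.
\begin{align*}
Q^+(a,b)&:=\big((0,0),\,(1,0),\,(1,a),\,(0,-b)\big),\\
Q^\times(a,b)&:=\big((-b,0),\,(-1,0),\,(0,b),\,(0,ab)\big).
\end{align*}
\[
\begin{array}{c|cccccc}
&12&13&23&14&24&34\\ \hline
Q^+(a,b)&0&a&\infty&\infty&b&a+b\\
Q^\times(a,b)&0&1&b&a&ab&\infty
\end{array}
\]
No three points of $Q^+(a,b)$ are collinear if $a,b\ne0$. The same holds for
$Q^\times(a,b)$ if $a,b\ne0,1$. We call the side $34$ of $Q^+$ and the side
$24$ of $Q^\times$ the {\it last side}. Let $Q^0(a)$ be the pair $(0,0),(1,a)$,
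and let $Q^0(\infty)$ be the pair $(0,0),(0,1)$.

Let $H$ be the three-dimensional group of maps $p\mapsto\lambda p+p_0$,
$\lambda\ne0$. It is the group of projective transformations that fix $L$
pointwise. A quadrangle with no three points collinear is determined up to $H$
by the slopes of its five sides other than the last. Indeed, three slopes
determine the triangle $123$ up to $H$, and two more determine the fourth
point.
\begin{defn}
The {\it blocks} are the following.
\begin{enumerate}
\item One $Q^\times(y',y'')$ for each monomial slope $y$ of degree at least
$2$, where $y=y'y''$ is a factorization into nonconstant monomials.
\item The quadrangles $Q^+(s_k,t_k)$, $Q^+(a_{k,j-1},y_{kj})$ and
$Q^+(b_{k,j-1},y'_{kj})$.
\item The {\it closing blocks} $Q^+(a_{k\alpha_k},t_k)$.
\item The {\it test block} $Q^+(1,1)$.
\item Some copies of the pairs $Q^0(a)$, specified below.
\end{enumerate}
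Each side of a block is {\it assigned} the slope that it has, with two
exceptions. The last side of the $k$-th closing block is assigned
$b_{k\beta_k}$. The last side of the test block is assigned no slope.
\end{defn}
Move each block by its own element of $H$. Let $w$ denote the tuple of all
$s_k,t_k$ and all the parameters $(\lambda,p_0)$ of these elements. The points
$\langle a\rangle$ and the points of the moved blocks form a sequence
$\Phi(X,w)$ of $d$ points, whose homogeneous coordinates are polynomials in
$(X,w)$.

Let $\cT$ consist of all triples of points $\langle a\rangle$, and of the
triples formed by the two ends of a side and the point of its assigned slope.
Choose the numbers of copies of the pairs $Q^0(a)$ so that the numbers of
triples of the second kind through the points $\langle a\rangle$ are pairwise
different.

All triples of $\cT$ are collinear in $\Phi(X,w)$, except possibly the
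{\it closing triples}, which come from the last sides of the closing blocks.
The {\it test triple} consists of the ends of the last side of the test block
and the point $\langle X_0\rangle$. It does not belong to $\cT$. By
\eqref{eq:close}, the determinants of these triples are
\begin{equation}\label{eq:det}
\pm\lambda P_k(X-r)\qquad\text{and}\qquad\pm\lambda(X_0-2),
\end{equation}
where $\lambda$ is the scale of the block concerned.
\begin{lem}\label{le:base}
There is $w^0$ such that the points of $\Phi(r,w^0)$ are distinct, and its
collinear triples are those of $\cT$ together with the test triple.
\end{lem}
\begin{proof}
Choose $s_k,t_k$ so that the slopes are distinct at $X=r$, and take all
$\lambda=1$. Both determinants in \eqref{eq:det} vanish. No three points of one
block are collinear, and each side passes through exactly one point
$\langle a\rangle$. Two points of $L$ are never collinear with an affine point.
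Every remaining triple involves two different blocks. It therefore contains a
point that is the only member of its block in the triple, and it is not
collinear after a general translation of that block. So general translations
$p_0$ give the required $w^0$.
\end{proof}
Let $U$ be the set of $(\epsilon,v,w)$, with $\epsilon\in\C^*$ and $v\in V$,
such that $\Phi(r+\epsilon(1,v),w)$ realizes $\cT$. The closing triples are
collinear for all such $(\epsilon,v,w)$, so $U$ is a Zariski open subset of the
product of $V$ with an affine space.
\begin{lem}\label{le:real}
\begin{enumerate}
\item For each $v\in V$ we have $(\epsilon,v,w^0)\in U$ for all small
$\epsilon\ne0$.
\item Every realization of $\cT$ is projectively equivalent to one given by a
point of $U$. The projective transformation is unique up to $H$, and it
determines the point of $U$.
\item The component $v$ of this point depends only on the underlying unnumbered
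configuration. It is a continuous projective invariant, and it commutes with
complex conjugation.
\end{enumerate}
\end{lem}
\begin{proof}
Assertion 1 follows from Lemma \ref{le:base} and \eqref{eq:det}.

Given a realization, move the points labelled
$\langle0\rangle,\langle1\rangle,\langle\infty\rangle$ to their standard
positions on $L$. This fixes the transformation up to $H$. Read off
$X_i,s_k,t_k$ from the points with these labels. Each block is then the image
of its model under a unique element of $H$. The last sides of the blocks of
kinds 1 and 2 force, one after another, all other slopes to be the given
polynomials in $X,s_k,t_k$. The closing blocks give $P_k(X-r)=0$, and the test
block gives $X_0\ne2$. So $X=r+\epsilon(1,v)$ for unique $\epsilon\ne0$ and
$v\in V$. This proves 2.

The line $L$ is the only line with more than three points of the configuration.
Each of its points is recognized by the number of three-point lines through it.
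So the labels on $L$ are determined by the unnumbered configuration. The $X_i$
are cross ratios of points of $L$, and $v_i=(X_i-r_i)/(X_0-2)$. This proves 3.
\end{proof}
%
\section{Relation between Diagrams and $\mu$-Homotopy Classes}
Our main result is the following.
\begin{thm}\label{th:main}
Let $V\subset\C^m$ be a nonempty algebraic set defined over $\Q$. There are a
set $\cS$ of singularities in three variables and a continuous surjection
$\nu:\cS\to V$ with the following properties.
\begin{enumerate}
\item All members of $\cS$ have the same Coxeter--Dynkin diagrams and
equivalent Fukaya--Seidel categories.
\item $\cS$ is a union of $\mu$-homotopy classes, and $\nu$ induces a bijection
from these classes to the connected components of $V$.
\item There is a constant $c$ such that $\modality(f)=\dim_{\nu(f)}V+c$ for all
$f\in\cS$.
\item The map $\nu$ is invariant under right equivalence and commutes with
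complex conjugation. Its fibres are irreducible and unirational.
\end{enumerate}
\end{thm}
We will take $\cS=\cS(\cT)$, with $\cT$ and $d$ as in Section 2. Assertion 1
needs three lemmas, which concern the regular weight system
\[
W=(d+1,\,d+1,\,d\,;\,h),\qquad h=d(d+1).
\]
Let $\cP$ be the space of polynomials $G=G_0+G'$, where $G_0$ is weighted
homogeneous of type $W$ with an isolated critical point and $G'$ has weighted
degree less than $h$. It is open in a vector space. Its members have
$d(d-1)^2$ critical points, counted with multiplicity, and these vary
continuously. If $F$ is a form of degree $d$ and $F(x,y,0)$ is nonzero without
multiple factors, then $F+z^{d+1}\in\cP$.
\begin{defn}
For $\rho>0$, let $\cG_\rho\subset\cP$ be the open set of polynomials with no
critical value of modulus $\rho$. We call $G\in\cG_\rho$ {\it concentrated} if
the origin is a critical point with value $0$, and is the only critical point
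with value of modulus less than $\rho$.
\end{defn}
\begin{lem}\label{le:gap}
If two concentrated polynomials lie in the same connected component of
$\cG_\rho$, then their germs at the origin have the same $\cD$ and the same
$\cF$.
\end{lem}
\begin{proof}
Put $\psi:=|x|^{2d}+|y|^{2d}+|z|^{2d+2}$ and $\phi:=\psi+|x|^2+|y|^2+|z|^2$.
Substitute $(t^{d+1}x,t^{d+1}y,t^dz)$ for $(x,y,z)$ and let $t\to\infty$. Then
$t^{-h}(G-u)$ tends to $G_0$ and $t^{-2h}\phi$ tends to $\psi$, uniformly for
$(G,u)$ in a compact set. On $\{\psi=1\}$ the function $G_0$ has no critical
point, and $G_0^{-1}(0)$ is transverse to $\{\psi=1\}$. So for all large $R$,
uniformly for $(G,u)$ in a compact set, all critical points of $G$ lie in
$\{\phi<R\}$ and $G^{-1}(u)$ is transverse to $\{\phi=R\}$.

Let $\cP^\circ\subset\cP$ be the set of polynomials with nondegenerate critical
points and distinct critical values. It is Zariski open, and it is dense
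because we may add a general linear function. Each
$G\in\cP^\circ\cap\cG_\rho$ gives a Lefschetz datum with $B=\{\phi\le R\}$ and
$\Delta=\{|u|\le\rho\}$. Removing a proper analytic subset does not disconnect
a component of $\cG_\rho$. By Proposition \ref{pr:std}.1, the invariants of
this datum therefore depend only on the component that contains $G$.

Now let $f\in\cG_\rho$ be concentrated. Choose a Milnor ball
$\{\phi\le R'\}$ and a small disc $\Delta'$ for its germ, and take
$G\in\cP^\circ$ close to $f$. Then $G$ is a Morsification of the germ. All
critical points of $G$ over $\Delta$ lie in the Milnor ball, with values in
$\Delta'$. Enlarge first $R'$ to $R$, and then $\Delta'$ to $\Delta$. By
Proposition \ref{pr:std}.2, the invariants of the component are $\cD(f)$ and
$\cF(f)$.
\end{proof}
\begin{lem}\label{le:crit}
Let $F$ be a form of degree $d$ such that $F(x,y,0)$ is nonzero without
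multiple factors, and put $g(x,y):=F(x,y,1)$. The critical points of
$F+z^{d+1}$ other than the origin correspond to the critical points of $g$ with
nonzero value. If $\gamma$ is such a value of $g$, the corresponding critical
value of $F+z^{d+1}$ is $\kappa\gamma^{d+1}$, where
$\kappa=(-d)^d/(d+1)^{d+1}$.
\end{lem}
\begin{proof}
On $z=0$ the equations $F_x=F_y=0$ force $x=y=0$. On $z\ne0$ use the
coordinates $(x/z,y/z,z)$, in which the function is $z^dg+z^{d+1}$. It is
critical exactly where $g$ is critical and $z=-dg/(d+1)$.
\end{proof}
Fix $v,v'\in V$. For $0\le\tau\le1$ put $v_\tau:=(1-\tau)v+\tau v'$. This
segment need not lie in $V$. For $\delta\ge0$ let $F_{\delta,\tau}$ be the
product of the $d$ linear forms whose coefficient vectors are the points of
\[
\Phi\big(r+\delta(1,v_\tau),\,w^0\big).
\]
The form $F_0:=F_{0,\tau}$ does not depend on $\tau$. After a fixed linear
change of coordinates, we may assume that $F_0(x,y,0)$ is nonzero without
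multiple factors. The same then holds for $F_{\delta,\tau}$ when $\delta$ is
small. Put $g_{\delta,\tau}:=F_{\delta,\tau}(x,y,1)$.
\begin{lem}\label{le:sep}
There is $A>0$ such that, for all small $\delta>0$ and all $\tau$, each nonzero
critical value $\gamma$ of $g_{\delta,\tau}$ satisfies
\[
|\gamma|\le A\delta^6\qquad\text{or}\qquad|\gamma|\ge A^{-1}\delta^3.
\]
For $\tau=0$ and $\tau=1$ the second inequality always holds.
\end{lem}
\begin{proof}
The polynomial $g_{\delta,\tau}$ has $(d-1)^2$ critical points, counted with
multiplicity. As $\delta\to0$ they tend to those of $g_0:=F_0(x,y,1)$,
uniformly in $\tau$. If the limit point is not on $\{g_0=0\}$, the value stays
bounded away from zero.

It remains to consider a point $q$ on exactly $e\ge2$ lines of $F_0$. Near $q$
there are $(e-1)^2$ critical points, counted with multiplicity. If the $e$
lines are still concurrent in $F_{\delta,\tau}$, their common point has Milnor
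number $(e-1)^2$. So it is the only critical point near $q$, and its value is
$0$.

Otherwise, by Lemma \ref{le:base}, we have $e=3$ and the three lines form a
closing triple or the test triple. In suitable affine coordinates
$(\xi,\zeta)$ near $q$,
\[
g_{\delta,\tau}=\omega(\xi,\zeta)\,\xi\zeta(\xi+\zeta-\theta).
\]
Here $\theta$ is the determinant of the triple times a factor, and both this
factor and $\omega$ are uniformly bounded and bounded away from zero.
Substituting $(\theta\xi,\theta\zeta)$ for $(\xi,\zeta)$ shows that the four
critical points are the three nodes, with value $0$, and one point near
$(\theta/3,\theta/3)$, with value
\[
-\tfrac1{27}\,\omega(0,0)\,\theta^3\,(1+O(\theta)).
\]
By \eqref{eq:det}, the determinant of the test triple is $\pm\lambda\delta$,
which gives $|\gamma|\ge A^{-1}\delta^3$. The determinant of the $k$-th closing
triple is
\[
\pm\lambda\,\delta^{\deg P_k}P_k(1,v_\tau).
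\]
Since $\deg P_k\ge2$, this gives $|\gamma|\le A\delta^6$. For $\tau=0$ and
$\tau=1$ it vanishes, so the closing triples remain concurrent and contribute
no nonzero value.
\end{proof}
\begin{proof}[Proof of Theorem \ref{th:main}]
Put $\cS:=\cS(\cT)$. For $f\in\cS$, let $\nu(f)$ be the point $v$ attached to
the arrangement $C_f$ by Lemma \ref{le:real}. The map $\nu$ is continuous and
commutes with conjugation. It is invariant under right equivalence, because a
change of coordinates acts on $C_f$ by a projective transformation.

For $u\in U$ let $F_u$ be the product of the corresponding linear forms. Let
$\widetilde{\cS}$ be the set of
\[
(u,M,f')\in U\times GL(3,\C)\times\m^{d+1}/\m^{N+1}
\]
such that $F_u\circ M+f'$ is superisolated. It is a Zariski open subset of
$V\times\C^l$ for some $l$. By Lemma \ref{le:real}.1 it meets every fibre
$\{v\}\times\C^l$. By Lemma \ref{le:real}.2 the map
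\[
\widetilde{\cS}\longrightarrow\cS,\qquad(u,M,f')\longmapsto F_u\circ M+f',
\]
is surjective, and its fibres have pure dimension $\dim H=3$. Its composite
with $\nu$ is the projection to $V$. Hence $\nu$ is surjective with irreducible
unirational fibres. This proves 4.

For each irreducible component $V_j$ of $V$, the same parametrization shows
that $\nu^{-1}(V_j)$ is irreducible of dimension $\dim V_j+l-3$. It is closed
in $\cS$, and two such sets meet exactly when the $V_j$ meet. So the connected
components of $\cS$ correspond to those of $V$. With Proposition
\ref{pr:union} this proves 2. That proposition also gives
\[
\dim_fJ_\mu=\dim_f\cS=\dim_{\nu(f)}V+l-3,
\]
so 3 follows from \eqref{eq:mod}.

The fibres of $\nu$ are connected. By Proposition \ref{pr:std}.3, it is enough
for 1 to compare one member over $v$ with one member over $v'$, for arbitrary
$v,v'\in V$. Put
\[
G_\tau:=F_{\delta,\tau}+z^{d+1}\in\cP,\qquad\rho:=\delta^{4(d+1)}.
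\]
By Lemmas \ref{le:crit} and \ref{le:sep}, every critical value of $G_\tau$ has
modulus at most $|\kappa|(A\delta^6)^{d+1}$ or at least
$|\kappa|(A^{-1}\delta^3)^{d+1}$. For small $\delta>0$ the number $\rho$ lies
strictly between these bounds. So $\tau\mapsto G_\tau$ is a path in
$\cG_\rho$, and the same lemmas show that its two end points are concentrated.

The line $z=0$ contains no multiple point of the arrangements, so the germs of
the end points are superisolated. By Lemma \ref{le:real}.1 they belong to
$\cS$, and they lie over $v$ and $v'$. Lemma \ref{le:gap} now proves 1.
\end{proof}
\begin{cor}
For every $n$ there are $n$ surface singularities with the same
Coxeter--Dynkin diagrams and equivalent Fukaya--Seidel categories, no two of
which are $\mu$-homotopic or have the same modality. In any number of variables
greater than two, the modality is not a function of the diagram.
\end{cor}
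\begin{proof}
Let $V$ be a disjoint union of affine subspaces of dimensions $0,1,\dots,n-1$.
Adding squares of new variables changes neither the diagrams nor the modality.
\end{proof}
\begin{rem}
Take $V=\{v\in\C~|~v(v^2+1)=0\}$. The class over $0$ contains real
polynomials, since the whole construction can be carried out over the reals. By
Theorem \ref{th:main}.4, the classes over $\pm\sqrt{-1}$ contain no real germ.
So the diagram does not decide whether a class has a real member.
\end{rem}
\begin{rem}
The theorem does not concern weighted homogeneous singularities themselves,
although the proof takes place among deformations of those of type $W$. It
leaves open whether the diagram of a regular weight system characterizes its
$\mu$-homotopy class. It also does not contradict Hertling's Torelli conjecture
\cite{H}, which uses the Brieskorn lattice as well as the vanishing cycles. We
have not tried to minimize the multiplicity $d$.
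\end{rem}
%
\end{document}
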